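\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\Pic}{Pic}

\title{Even sets of nodes on sextics: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catanese and Tonoli showed that the cardinalities of nonempty even sets of
nodes on sextic surfaces are $24$, $32$, $40$ and $56$, and that there is a
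unirational component, of dimension $27$, of sextics with an even set of $56$
nodes. We prove both statements by hand.

Existence comes from one equation which is a symmetric determinant in two ways.
The two matrices drop rank twice on disjoint sets of $24$ and $32$ nodes. The
cardinalities $48$ and $64$ are excluded by factoring quartic forms into
quadrics. For $64$ this also removes the dependence on a statement of Jaffe and
Ruberman which has since been withdrawn.
\end{abstract}

\maketitle

\section*{Introduction}

Let $F\subset\PP^3$ be a complex surface whose only singularities are nodes. A
set of nodes is \emph{even} if the sum of its exceptional curves is divisible
by $2$ in the Picard group of the minimal resolution. Even sets were studied by
Catanese \cite{Ca}, and Beauville \cite{Be1} used the binary code which they
form to bound the number of nodes of a quintic.

On sextics, even sets of $24$, $32$ and $40$ nodes arise from symmetric maps of
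vector bundles \cite{Ca,CaCa}. Jaffe and Ruberman \cite{JR} showed that the only
other candidates are $56$ and $64$. These two cases are the subject of the paper
\cite{CT} of Catanese and Tonoli, whose main results we prove again here.

\begin{thmA}
A nonempty even set of nodes on a nodal sextic surface has $24$, $32$, $40$ or
$56$ elements. The first three values are realized by the determinant of a
general symmetric map $\E^\vee\to\E$, where $\E$ is respectively
$$\hol(1)\oplus\hol(2),\qquad \hol(1)^{\oplus3},\qquad
\Omega^1_{\PP^3}(2)\oplus\hol(1).$$
The last is realized by the set of all nodes of the surface
$$F_0:\quad u^3-(x^4+y^4+z^4)\,u+2x^2y^2z^2=0,\qquad u=w^2+2(x^2+y^2+z^2).$$
\end{thmA}

Let $\Xi\subset\PP^{83}$ be the variety of nodal sextics with exactly $56$ nodes.

\begin{thmB}
There is a family of nodal sextics with $56$ nodes, forming an even set, whose
base is a dense open subset $T\subset\C^{27}$ and for which $T\to\Xi$ is
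\'etale. Hence the family is versal, and its image $\Xi_0$ is a unirational
variety of dimension $27$, open and dense in an irreducible component of $\Xi$.
\end{thmB}

In \cite{CT} the base is a smooth rational variety of dimension $33$, mapping
to $\Xi_0$ with fibres of dimension $6$. That formulation follows by taking
$T\times\C^6$.

The construction in \cite{CT} goes through a moduli space of rank $6$ bundles,
and both the nodes and the versality are verified by computer. Van Geemen and
Zhao \cite{vGZ} found a much shorter construction. They embed the quotient by
$\pm1$ of the theta divisor of a genus $3$ Jacobian in $\PP(1,1,1,2)$, and pull
this $28$-nodal surface back to $\PP^3$. They then identify their family with
the one of \cite{CT}, and compute an example with Magma.

We keep their idea of pulling back from $\PP(1,1,1,2)$. The equation of the
$28$-nodal surface in terms of the contravariants of a plane quartic is also
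known: see \cite{ACPS}, where the Fermat quartic is among the examples, and
\cite[IX.6]{DO}. Our observation is that for the Fermat quartic, which gives
$F_0$, everything can be read from the equation. Evenness follows from two
determinantal identities, as $56=24+32$, and versality from a list of $28$
monomials. Neither abelian varieties nor machine computations are needed.

The exclusion of $64$ calls for a comment. The argument in \cite[Section 1]{CT}
uses that the code of such a set has dimension exactly $b_1(S)+1$, where $S$ is
the associated double cover, and refers for this to \cite[Lemma 2]{Be1} or
\cite[Theorem 4.5]{JR}. The first of these computes $\Pic(S)[2]$, so it gives
only an inequality unless one controls the torsion of $H^2(S,\Z)$. The second
has been withdrawn by its authors \cite{JR2}. We keep one step of \cite{CT}
(Lemma \ref{twelve}) and replace the rest by Lemmas \ref{unique} and
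\ref{count}. This one part of our proof is somewhat longer than the printed
one, but it is elementary and requires no information on torsion.

Section 1 proves the restriction on the cardinalities, Section 2 constructs the
examples, and Section 3 the family. Beyond textbook material we quote three
general results: the Bogomolov--Miyaoka--Yau inequality, Beauville's lemma on
double covers, and (only for the three classical examples) the Harris--Tu
formula. No result of \cite{CT}, \cite{JR} or \cite{vGZ} is used.

\section{Excluding via contact quadrics}

Throughout the paper $F$ is a nodal sextic, $X\to F$ is its minimal resolution,
$E_p$ is the conic lying over the node $p$, and $H$ is the pull-back of a plane.
The surface $X$ is diffeomorphic to a smooth sextic, so it is simply connected,
$\Pic(X)$ has no torsion, and $b_2(X)=106$. Moreover $K_X\equiv2H$,
$\chi(\hol_X)=11$, $H^1(X,nH)=0$, and for $n\le5$ the space $H^0(X,nH)$ is the
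space of forms of degree $n$ on $\PP^3$.

Sets of nodes are added by symmetric difference, and $E_N:=\sum_{p\in N}E_p$.
A \emph{$t$-set} is an even set $N$ with $t$ elements; we then write
$E_N\equiv2L_N$. The even subsets of $N$ form an $\FF_2$-vector space $\K_N$,
which by the Lefschetz $(1,1)$ theorem is the kernel of
$\FF_2^N\to H^2(X,\FF_2)$.

The aim of this section is the following.

\begin{thm}\label{exclude}
If $F$ has a $t$-set with $t>0$, then $t\in\{24,32,40,56\}$.
\end{thm}

\begin{defn}
A nonzero form of degree $2n$, where $n=1$ or $2$, is a \emph{contact quadric},
respectively a \emph{contact quartic}, of $N$ if its divisor on $X$ has the form
$E_N+2D$.
\end{defn}

Up to scalars, these forms correspond bijectively to the divisors
$D\in|nH-L_N|$. A contact form determines $N$, and it is not a square if
$N\ne\emptyset$. The product of contact quadrics of $N$ and $N'$ is a contact
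quartic of $N+N'$.

We first collect some known facts (cf.\ \cite{Be1,Ca,En,JR}).

\begin{lem}\label{basic}
Let $N$ be a $t$-set with $t>0$, and put $\beta:=h^0(2H-L_N)$.
\begin{enumerate}
\item $t$ is divisible by $8$, and $24\le t\le64$.
\item If $t=24$, then $N$ has a contact quadric $Q_N$, unique up to a scalar.
\item $\dim\K_N\ge t/2-21+2\beta$.
\item If $t=40$, any two contact quartics of $N$ are proportional.
\end{enumerate}
\end{lem}

\begin{proof}
Write $L=L_N$. Since $L\cdot E_p=-1$ for $p\in N$, every divisor in $|nH+L|$
contains $E_N$. So Serre duality and Riemann--Roch give
\begin{equation}\label{RR}
h^2(nH-L)=h^0((2-n)H-L),\qquad \chi(nH-L)=8+3(n-1)^2-t/4 .
\end{equation}
Let $Y\to X$ be the double cover branched along $E_N$, and let $S$ be obtained
from $Y$ by contracting the $(-1)$-curves over $E_N$. Then $K_S\equiv2H$, so $S$
is minimal of general type, with $K_S^2=48$ and $\chi(\hol_S)=22-t/4$. The
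inequality $K_S^2\le9\chi(\hol_S)$ of \cite{Mi} yields $t\le64$.

As $K_S\equiv2H$, Serre duality is a nondegenerate alternating form on
$H^1(S,H)=H^1(X,H-L)$. Therefore
$$8-t/4=2h^0(H-L)-h^1(H-L)$$
is even. By this formula, (1) and (2) follow once we show $h^0(H-L)\le1$. Let
$s,s'$ be nonzero sections of $H-L$ and let $e$ be the equation of $E_N$. The
quadrics $a=es^2$, $b=ess'$, $c=es'^2$ satisfy $ac=b^2$ as polynomials. Since
$a$ is not a square, it is squarefree. Hence $a$ divides $b$, and $s'/s=b/a$ is
constant.

Beauville's lemma (\cite[Lemma 2]{Be1}; see also \cite{Be2}) states that
$\K_N/\{\emptyset,N\}\cong\Pic(Y)[2]$. This group contains $\Pic^0(Y)[2]$, so
$\dim\K_N\ge2q(Y)+1$. By \eqref{RR} we have $q(Y)=h^1(-L)=t/4-11+\beta$, which
proves (3). Finally, by (1) a $40$-set is not a disjoint union of two nonempty
even sets. So $\dim\K_N=1$ if $t=40$, and (3) gives $\beta\le1$.
\end{proof}

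The next statement is due to Jaffe and Ruberman \cite[Section 7]{JR}. We
include a proof for completeness.

\begin{prop}\label{no48}
There is no $48$-set.
\end{prop}

\begin{proof}
Let $N$ be a $48$-set and $k=\dim\K_N$, so that $k\ge3+2\beta$. Every
$A\in\K_N$ other than $\emptyset$ and $N$ is a $24$-set, and $Q_AQ_{N+A}$ is a
contact quartic of $N$. Such an $A$ exists because $k\ge3$. Hence $\beta\ge1$
and $k\ge5$.

For $p\in N$ let $\chi_p$ be the character of $\K_N$ which equals $-1$ exactly
on the sets containing $p$. By orthogonality of characters,
$$2\cdot48^2=\sum_{A\in\K_N}\Big(\sum_{p\in N}\chi_p(A)\Big)^2\ge48\cdot2^k .$$
Thus $k\le6$, and $\beta=1$. The $2^k-2\ge30$ pairwise non-proportional quadrics
$Q_A$ therefore divide one and the same quartic form. But a quartic form has at
most six quadratic divisors up to scalars.
\end{proof}

It remains to exclude a $64$-set $\Delta$. By Lemma \ref{basic}(1), applied to a
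set and to its complement, the members of $\K_\Delta$ other than $\emptyset$ and
$\Delta$ have $24$, $32$ or $40$ elements. The first step follows
\cite[Section 1]{CT}.

\begin{lem}\label{twelve}
Let $\Delta$ be a $64$-set. There is no $N\subset\Delta$ such that $H-E_N$ is
divisible by $2$ in $H^2(X,\Z)$. Moreover $\dim\K_\Delta\ge12$.
\end{lem}

\begin{proof}
If $H-E_N=2\Gamma$, then $\Gamma^2=(3-|N|)/2$ and $\Gamma\cdot L_\Delta=|N|/2$,
and these cannot both be integers. Now $H$ and the $E_p$, $p\in\Delta$, span a
totally isotropic subspace of $H^2(X,\FF_2)$, of dimension at most $53$. By the
first assertion the $E_p$ alone span a subspace of dimension at most $52$.
\end{proof}

\begin{lem}\label{unique}
Let $\Delta$ be a $64$-set. A $40$-set is the sum of at most one unordered pair
of $24$-sets contained in $\Delta$.
\end{lem}

\begin{proof}
Otherwise it equals $A_1+A_2=A_3+A_4$ for four distinct $24$-sets
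$A_i\subset\Delta$. By Lemma \ref{basic}(4) we may assume
$Q_{A_1}Q_{A_2}=Q_{A_3}Q_{A_4}$. These quadrics are pairwise non-proportional
and none is a square. So by unique factorization, up to scalars,
$$Q_{A_1}=l_1l_2,\quad Q_{A_2}=l_3l_4,\quad Q_{A_3}=l_1l_3,\quad Q_{A_4}=l_2l_4$$
for four distinct planes $l_i$. If $N_i$ is the set of nodes on $l_i$, then
$A_1=N_1+N_2$, $A_2=N_3+N_4$ and $A_3=N_1+N_3$.

A component of odd multiplicity of the plane section $F\cap l_1$ must also lie
in $l_2$. So only the line $l_1\cap l_2$ could have odd multiplicity, and it
does not, because the section has even degree. The same holds for each plane,
so the divisor of $l_i$ on $X$ is $E_{N_i}+2\Gamma_i$. By Lemma \ref{twelve}
there is a node $o\in N_1\setminus\Delta$. As $o\notin A_1\cup A_2\cup A_3$, it
lies on all four planes.

From the form of its divisor, $l_i$ is the tangent plane of $F$ at each smooth
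point of $F$ which it contains, and it cuts a tangent line to the conic $E_p$ at
each node $p\in N_i$. Two tangents to a smooth conic meet outside the conic.
Hence the line $l_i\cap l_j$ meets $F$ only at nodes, each with multiplicity
$2$: it contains $o$ and exactly two further nodes. These two lie on no third
plane $l_k$, because three tangents to $E_o$ are never concurrent.

The four lines with $i\in\{1,2\}$ and $j\in\{3,4\}$ thus carry eight points of
$A_1\cap A_2$. But $|A_1+A_2|=40$ means that $|A_1\cap A_2|=4$.
\end{proof}

The last lemma is purely combinatorial. Its tools, power moments in the manner
of MacWilliams and restriction to a word of weight $24$, are familiar in this
subject (cf.\ \cite{Wa} and \cite[Example 1.8]{En}).

\begin{lem}\label{count}
Let $\Delta$ be a set with $64$ elements and $\K$ a $12$-dimensional space of
subsets of $\Delta$. Assume that $\Delta\in\K$, and that the members other than
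$\emptyset$ and $\Delta$ have size $24$, $32$ or $40$. Then some member of size
$40$ is the sum of two different unordered pairs of members of size $24$.
\end{lem}

\begin{proof}
Let $\A$ be the set of members of size $24$, let $n=|\A|$, and let $\tau$ be the
number of triples $(A,A',A'')\in\A^3$ with $A+A'=\Delta+A''$. It suffices to
show that $\tau>2n$.

\emph{Step 1: the Fourier transform of $\A$.} Call a character $\chi$ of $\K$
positive or negative according to the sign of $\chi(\Delta)$. There are $2048$
of each kind, and we write $\sum_+$, $\sum_-$ for sums over them. With $\chi_p$
as in Proposition \ref{no48}, put
$$m(\chi)=\#\{p:\chi_p=\chi\},\qquad
r(\chi)=\#\{(p,p'):\chi_p\chi_{p'}=\chi\}.$$
Then $m$ is supported on the negative characters and $r$ on the positive ones.
All values of $r$ are even, and $r(1)=\sum_-m^2=64+2j$ with $j\ge0$.

The function $\sigma(N)=\sum_p\chi_p(N)=64-2|N|$ takes the values
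$0,\pm16,\pm64$. So the indicator function of $\A$ is
$\sigma(\sigma+16)/512-10\,\delta_\emptyset-6\,\delta_\Delta$, and
$$\hat a(\chi):=\sum_{A\in\A}\chi(A)=
\begin{cases}
8r(\chi)-16=:16\,y(\chi)&\text{if $\chi$ is positive,}\\
128\,m(\chi)-4&\text{if $\chi$ is negative.}
\end{cases}$$
Here $y(\chi)\ge-1$ is an integer, $y(1)=31+j$, and $n=16(31+j)$.

\emph{Step 2: $m\le2$.} Suppose that three points have the same character
$\chi_p$. Since $\hat a(\chi_p)\not\equiv n$ modulo $8$, some $A\in\A$ contains
$p$, hence all three points. The only members of $\K$ disjoint from $A$ are
$\emptyset$ and $\Delta+A$. Therefore the sets $N\cap A$, for $N\in\K$ with
$p\notin N$, form a $10$-dimensional code $C\subset\FF_2^{21}$. Its weights
$(|N|+|A|-|N+A|)/2$ are divisible by $4$.

It is well known that no such code exists. Indeed $C^\perp\supset C$ has
dimension $11$ and contains the word of weight $21$, so $C$ is the set of words
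of even weight in $C^\perp$. For $c\in C$ we have
$i^{|v+c|}=i^{|v|}(-1)^{v\cdot c}$. Summing over cosets of $C$ gives
$\sum_{|v|\text{ even}}i^{|v|}=2^{10}$, whereas this sum is
$\operatorname{Re}(1+i)^{21}=-2^{10}$.

\emph{Step 3: the count.} By orthogonality, $\sum_+\hat a^k$ is $2048$ times the
number of $k$-tuples in $\A$ with sum $\emptyset$ or $\Delta$. Taking $k=1,2$ we
get $\sum_+y=0$ and $\sum_+y^2=128(31+j)$. Similarly
$$\tau=\frac1{4096}\sum_\chi\chi(\Delta)\,\hat a(\chi)^3
={\sum}_+y^3-\frac1{64}{\sum}_-(32m-1)^3 .$$
By Step 2 the sums of $m$, $m^2$, $m^3$ are $64$, $64+2j$, $64+6j$, so that
$$\frac1{64}{\sum}_-(32m-1)^3=29760+2976j .$$
On the other hand $y^3=(y+1)(y-1)(y-2)+2y^2+y-2$, and the product is nonnegative
at every integer $y\ge-1$. Keeping the product only for the trivial character,
$${\sum}_+y^3\ge(32+j)(30+j)(29+j)+256(31+j)-4096\ge31680+3014j .$$
Hence $\tau\ge1920+38j>992+32j=2n$.
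\end{proof}

\begin{proof}[Proof of Theorem \ref{exclude}]
By Lemma \ref{basic} and Proposition \ref{no48} we need only exclude a $64$-set
$\Delta$. By Lemma \ref{twelve} there is a $12$-dimensional subspace
$\K\subset\K_\Delta$ containing $\Delta$. Lemma \ref{count} applied to $\K$
contradicts Lemma \ref{unique}.
\end{proof}

\section{Symmetric maps and an explicit sextic}

We recall the standard source of even sets (cf.\ \cite{Ca,CaCa}).

\begin{lem}\label{det}
Let $\E$ be a vector bundle of rank at least $2$ on $\PP^3$, and let
$\varphi:\E^\vee\to\E$ be a symmetric map whose determinant is the equation of a
nodal sextic $F$. Then the points where $\varphi$ has corank at least $2$ form
an even set of nodes $N$.
\end{lem}

\begin{proof}
The corank at a point is at most the multiplicity of $F$ there. So $N$ consists
of nodes, and near any $p\in F$ the map $\varphi$ is the orthogonal sum of an
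invertible block and a block
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. The adjugate of
$\varphi$ is a quadratic form on $\E$ with values in $\hol(6)$. Evaluating it on
a suitable rational section $s$ of $\E$ we get a nonzero rational section $g$ of
$\hol_F(6)$. On $F$ we have $ac=b^2$, so near $p$, up to a unit,
$$g=cs_1^2-2bs_1s_2+as_2^2=(cs_1-bs_2)^2/c .$$
If $p\notin N$ we can take $c$ to be a unit. If $p\in N$, then $a,b,c$ are local
coordinates at $p$, because $ac-b^2$ defines a node; the divisor of $c$ on $X$
is then $E_p$ plus twice a curve. Hence $6H\equiv E_N+2D$ for some divisor $D$.
\end{proof}

\begin{prop}\label{classical}
For the three bundles in Main Theorem A and general $\varphi$, the surface
$\det\varphi=0$ is a nodal sextic whose nodes form an even set of cardinality
$24$, $32$, $40$ respectively.
\end{prop}

\begin{proof}
These bundles are globally generated, with total Chern classes
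$$1+3h+2h^2,\qquad 1+3h+3h^2+h^3,\qquad 1+3h+4h^2+2h^3 .$$
A general section of $S^2\E$ is therefore transverse to the loci of corank
$1,2,3,\dots$, which have codimension $1,3,6,\dots$. Its determinant has degree
$2c_1=6$, is smooth at the points of corank $1$, and has nodes at the points of
corank $2$. By \cite{HT} the latter locus has class $4(c_1c_2-c_3)$, of degree
$24$, $32$, $40$. It is even by Lemma \ref{det}.
\end{proof}

We come to the surface $F_0$. Give $x,y,z,u$ the weights $1,1,1,2$, and put
$G=u^3-(x^4+y^4+z^4)u+2x^2y^2z^2$. The whole construction rests on the identities
\begin{equation}\label{two}
G=\det\begin{pmatrix}u&z^2&y^2\\z^2&u&x^2\\y^2&x^2&u\end{pmatrix}
=-2\det\begin{pmatrix}u&xyz\\xyz&\frac12(x^4+y^4+z^4-u^2)\end{pmatrix}.
\end{equation}

\begin{prop}\label{F0}
The singularities of $F_0$ are exactly $56$ nodes, and they form an even set.
\end{prop}

\begin{proof}
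We have $G_u=3u^2-x^4-y^4-z^4$ and $G_x=4x(y^2z^2-x^2u)$, and symmetrically for
$y$ and $z$. At a critical point with $xyz\ne0$ we get
$ux^4=uy^4=uz^4=x^2y^2z^2$. At one with $z=0$, say, we get $xu=yu=0$, and then
$G_u=0$ forces $u=0$. So, up to weighted scaling, the nonzero critical points of
$G$ in $\C^4$ are
\begin{itemize}
\item[(a)] the $16$ points with $x=1$, $y^4=z^4=1$, $u=y^2z^2$;
\item[(b)] the $12$ points with $u=xyz=x^4+y^4+z^4=0$.
\end{itemize}
At each of them $G$ is a unit times $ac-b^2$, where $a,b,c$ vanish and have
independent differentials. For (b) take the entries of the second matrix in
\eqref{two}. For (a) use
$$uG=(u^2-y^4)(u^2-z^4)-(ux^2-y^2z^2)^2 .$$

Next we check that the plane section $F_0\cap\{w=0\}$ is smooth. Let
$e_1,e_2,e_3$ be the elementary symmetric functions of
$(\xi,\eta,\zeta)=(x^2,y^2,z^2)$. The section has equation
$g=3e_1^3+2e_1e_2+e_3$, and
$$g_\xi=9e_1^2+2e_2+2e_1(\eta+\zeta)+\eta\zeta,\qquad
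g_\xi-g_\eta=(\eta-\xi)(2e_1+\zeta).$$
At a singular point $\xi g_\xi=\eta g_\eta=\zeta g_\zeta=0$. By the second
formula, $(\xi:\eta:\zeta)$ is then, up to order, one of
$$(1:0:0),\quad(1:1:0),\quad(1:-1:0),\quad(1:1:1),\quad(5:-2:-2).$$
There $g_\xi$ equals $9$, $42$, $-2$, $100$, $-27$, so the section is smooth.

Consequently $F_0$ is smooth along $w=0$, and $u\ne2(x^2+y^2+z^2)$ at the points
(a) and (b). The map $(x,y,z,w)\mapsto(x,y,z,u)$ is \'etale of degree $2$ where
$w\ne0$. So the singularities of $F_0$ are $32$ nodes over (a) and $24$ nodes
over (b).

The first matrix in \eqref{two} has rank $1$ at the points (a) and rank $2$ at
the points (b). The second vanishes exactly at the points (b). By Lemma
\ref{det} both sets of nodes are even, hence so is their disjoint union.
\end{proof}

Theorem \ref{exclude} and Propositions \ref{classical} and \ref{F0} prove Main
Theorem A.

\section{The unirational family}

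The next lemma holds for every nodal sextic, by Hodge-theoretic results of Dimca
and Kloosterman (see \cite{Kl}). For $F_0$ it can be seen directly.

\begin{lem}\label{indep}
The $56$ nodes of $F_0$ impose independent conditions on sextics.
\end{lem}

\begin{proof}
The nodes come in $28$ pairs $(x,y,z,\pm w)$ with $w\neq0$. Let $\lambda$ be a
linear form in $x,y,z$ vanishing at none of them, and consider the sextics
$\lambda P+wP'$, where $P,P'$ have weight $5$ in $x,y,z,u$. It suffices to show
that polynomials of weight $5$ take arbitrary values at the $28$ points (a), (b).

The monomials $x^ky^{5-k}$, $1\le k\le4$, are independent on the four points (b)
with $z=0$, and vanish at the other eight. By symmetry we can prescribe the
values at all points (b). The $16$ products
$$\{ux,\ uy,\ uz,\ xyz\}\cdot\{x^2,\ y^2,\ z^2,\ u\}$$
vanish at the points (b). On the points (a) they restrict to the $16$ distinct
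characters of the group $\{(y,z):y^4=z^4=1\}$, so they are independent there.
\end{proof}

We now deform $G$ by means of the classical contravariants of a ternary quartic
form $f$ (cf.\ \cite{ACPS}). For $v,v'\in\C^3$ write
$$f(sv+tv')=a_0s^4+4a_1s^3t+6a_2s^2t^2+4a_3st^3+a_4t^4 .$$
The invariants $I=a_0a_4-4a_1a_3+3a_2^2$ and $J=\det(a_{i+k})_{0\le i,k\le2}$ are
unchanged by the action of $SL_2$ on $(v,v')$. So they are forms $I_f$, $J_f$,
of degrees $4$ and $6$, in the line coordinates $(x,y,z)=v\times v'$. Put
$$G_f=u^3-I_f\,u+2J_f .$$
If $f$ is the Fermat quartic, then $a_k=\sum_iv_i^{4-k}v_i'^{\,k}$. The binomial
formula gives $I_f=x^4+y^4+z^4$ and the Vandermonde formula gives
$J_f=x^2y^2z^2$, so that $G_f=G$.

\begin{lem}\label{bitangent}
If $(x,y,z)$ is a bitangent of the smooth quartic $f=0$, then the hypersurface
$G_f=0$ is singular at $(x,y,z,u)$ for some $u$.
\end{lem}

\begin{proof}
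The symmetric matrices which express $f(sv+tv')$ as a quadratic form in
$(s^2,st,t^2)$ are exactly the matrices
$$M=\begin{pmatrix}a_0&2a_1&a_2+u\\2a_1&4a_2-2u&2a_3\\a_2+u&2a_3&a_4\end{pmatrix},
\qquad u\in\C,$$
and expanding gives $\det M=2G_f(v\times v',u)$. On a bitangent $f$ is a square,
so $M$ has rank $1$ for some $u$. There $\det M$ vanishes together with its
differential. We conclude because $(v,v')\mapsto v\times v'$ is a submersion at
pairs of independent vectors.
\end{proof}

\begin{proof}[Proof of Main Theorem B]
Let $(w:x_1:x_2:x_3)$ be coordinates on $\PP^3$. The parameters are a point
$o=(1:c_1:c_2:c_3)$ and ternary forms $\ell,q,f$ of degrees $1,2,4$. They vary in
an affine space of dimension $3+3+6+15=27$. To them we attach the sextic
$F:G_f(x,y,z,u)=0$, where
\begin{gather*}
(x,y,z)=(x_1-c_1w,\ x_2-c_2w,\ x_3-c_3w),\\
u=(w+\ell(x,y,z))^2+q(x,y,z).
\end{gather*}

\emph{The nodes.} Let $T$ be the Zariski open set where the plane curves $f=0$
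and $G_f(x,y,z,q)=0$ are smooth and the singular scheme of $F$ is finite of
length at most $56$. By Proposition \ref{F0} and its proof, $T$ contains a point
giving $F_0$. On $T$, the $28$ bitangents of $f$ give $28$ singular points of
$G_f=0$ by Lemma \ref{bitangent}. At each of them $u\ne q$, since the second
curve is smooth, so each gives two singular points of $F$. Hence the singular
scheme of $F$ consists of $56$ reduced points, that is, of $56$ nodes.

The nodes thus form a finite \'etale cover of $T$, and blowing them up gives a
smooth proper family of resolutions. The class of the total exceptional divisor
in $H^2(X,\FF_2)$ is locally constant on the connected base $T$, and it is zero
for $F_0$. So the $56$ nodes always form an even set.

\emph{The fibres of $T\to\Xi$ are finite.} The point $o$ is the centre of a
reflection preserving $F$, namely the one which fixes $x,y,z$ and changes the
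sign of $w+\ell$. Being of general type, $F$ has finitely many automorphisms, so
there are finitely many choices for $o$. Given $o$, write the equation of $F$ as
a monic polynomial in $w$ over $\C[x,y,z]$. It differs from $u^3$ by terms of
degree at most $2$ in $w$. So its coefficients of $w^5$ and $w^4$ determine $u$,
and then $\ell,q,I_f,J_f$ are determined as well. The discriminant
$I_f^3-27J_f^2$ vanishes exactly on the dual curve of $f=0$, which by biduality
determines $f$ up to a scalar. As the discriminant is homogeneous of degree $6$
in $f$, only finitely many scalars are possible.

\emph{Versality.} By Lemma \ref{indep} we may shrink $T$ so that the nodes of
every member $F$ impose independent conditions on sextics. Near such an $F$ the
variety $\Xi$ is defined by the vanishing of the $56$ critical values near the
nodes, and the differentials of these functions are the evaluations at the
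nodes. Hence $\Xi$ is smooth of dimension $83-56=27$ at $F$. Having finite
fibres, the map $T\to\Xi$ dominates a component of $\Xi$. By generic smoothness
it becomes \'etale after shrinking $T$ once more.
\end{proof}

\end{document}
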